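# Self-Tuning Minimax Stochastic Control

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a known linear stochastic plant, the $H^\infty$ state feedback law guarantees the long run average value of a zero-sum linear quadratic game against every disturbance strategy. We ask whether an adaptive controller can guarantee the same value when the plant is unknown to it but known to the opponent, whose input is neither measured nor bounded. Such an opponent can make one plant imitate another, so consistent identification is in general impossible.

Near a given plant the answer is governed by a quadratic form, built from the worst case state covariance and the Hessian of the value. We prove that (i) if the form is positive definite, a certainty equivalence law with private diminishing excitation guarantees the true value with regret $O(\sqrt T)$; (ii) if the form takes a negative value, every controller has linear regret; (iii) deterministic controllers have linear regret whenever the worst case disturbance gain is nonzero; (iv) the order $\sqrt T$ is optimal; and (v) on any compact set of stabilizable plants, regret $O(\sqrt T)$ is attained at all sufficiently large attenuation levels, without an initial stabilizing gain.

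## I. Introduction

*Overview*

Robust control protects a known plant against a hostile disturbance, while adaptive control learns an unknown plant under a benign one. The first problem is solved by a zero-sum dynamic game [1]. The central property in the second is self-tuning, meaning that the long run average cost equals that of a designer who knows the plant. This paper studies when both guarantees can be had together.

*Stochastic Adaptive Control*

Self-tuning regulation originates in [2]. Certainty equivalence with diminishing excitation attains the optimal linear quadratic Gaussian cost [3], [4], and the optimal order of the regret is $\sqrt T$ [5]. Sublinear regret is also available under adversarial disturbances [6], [7], provided they satisfy an amplitude bound, which enters the constants.

*Adaptive Games and Minimax Adaptive Control*

Adaptive strategies forming a saddle point of an unknown linear quadratic game are constructed in [8]. There the players share an estimator whose regressor contains both inputs, and both inject excitation. An $O(\sqrt T)$ regret bound for learning a zero-sum game from observed states and controls is given in [9]. In [10] the players do not observe one another, and convergence is proved under a stability condition when all follow a prescribed learning rule. Guarantees against an arbitrary unobserved opponent are known for finite episodic Markov games [11], [12], whose rewards are bounded.

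Minimax adaptive control [13]–[16] admits an informed and unbounded opponent, and seeks one $\ell_2$ gain for a whole model set. In [17] it is shown that a disturbance can defeat the identification step of the controller of [15], and that the trajectory regret is sublinear for finite energy disturbances. The design of regret-optimal controllers that reduce the conservatism of minimax solutions is left open there. To our knowledge, it has not been determined whether any controller can guarantee the value of the true plant under persistent noise against a hidden opponent.

*Minimax Self-Tuning*

We treat this question with the payoff of the game as the measure of regret. Private excitation identifies the input matrix, because the opponent cannot react to it in time. The state matrix cannot be identified, but imitation has a price for the opponent. Self-tuning is possible when this price exceeds the loss caused by the resulting error in the gain, and impossible when it falls short. Our criterion makes this comparison exactly. The criterion is local and leaves its degenerate boundary case undecided. Our global result requires a large attenuation level, and some such restriction is unavoidable.

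Several tools come from earlier work. Diminishing excitation is from [3], [4], and cyclic switching among candidate gains is in the manner of [18]. The imitation argument adapts the non-revealing strategies of [19] and the disturbance of [17]. The $\sqrt T$ lower bound uses the unidentifiable directions of [5].

*Notation*

We write $|x|_M^2=x^\top Mx$ and $\|X\|_{M,\Sigma}^2=\operatorname{Tr}(X^\top MX\Sigma)$. The Frobenius norm is $\|\cdot\|$, and $X^+$ is the pseudoinverse. A matrix is Schur if its spectral radius is less than one. Positive constants $c,C$ and $\lambda<1$ may change from line to line.

## II. Problem Formulation and Control Law Specification

### A. Review of Non-Adaptive Minimax Control

Consider the plant $\theta=(A,B)$ with dynamics
$$x_{t+1}=Ax_t+Bu_t+Dv_t+w_{t+1},\qquad x_0=0, \tag{1}$$
where $x_t\in\mathbb R^n$, $u_t\in\mathbb R^m$ is the control and $v_t\in\mathbb R^p$ is the input of the opponent. The payoff to the opponent is
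$$V_T=\mathbb E\sum_{t=0}^{T-1}\big(|x_t|_Q^2+|u_t|_R^2-\gamma^2|v_t|^2\big).$$

**A1:** The noise is i.i.d. $\mathcal N(0,W)$. The matrices $Q,R,W$ are positive definite and $D$ has full column rank. These matrices and $\gamma>0$ are known.

**A2:** The plant is *$\gamma$-regular*: some stabilizing state feedback makes the $H^\infty$ norm from $v$ to $(Q^{1/2}x,R^{1/2}u)$ less than $\gamma$.

For $P\succeq0$ such that $N:=\gamma^2I-D^\top PD\succ0$, put
$$G=I+DN^{-1}D^\top P,\qquad M=R+B^\top PGB,\qquad K=-M^{-1}B^\top PGA,$$
$$F=G(A+BK),\qquad \operatorname{Ric}_\theta(P)=Q+A^\top PGA-K^\top MK .$$

**Theorem 2.1** (*Non-Adaptive Minimax Control* [1, Ch. 3], [20]). Under A1 and A2, the equation $P=\operatorname{Ric}_\theta(P)$ has a unique solution $P_\theta\succeq0$ with $N\succ0$ and $F$ Schur. The iteration $P^{(0)}=0$, $P^{(k+1)}=\operatorname{Ric}_\theta(P^{(k)})$ satisfies $D^\top P^{(k)}D\prec\gamma^2I$ and converges to $P_\theta$.

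The long run average value of the game is $J(\theta)=\operatorname{Tr}(P_\theta W)$, and it is guaranteed by $u=K_\theta x$. The worst case disturbance gain is
$$L=N^{-1}D^\top P(A+BK)=\gamma^{-2}D^\top PF .$$
Under these two gains the stationary state covariance $\Sigma$ solves $\Sigma=F\Sigma F^\top+W$. A subscript $0$ indicates evaluation at a nominal plant $\theta_0$.

The $\gamma$-regular plants form an open set. We have $G=(I-\gamma^{-2}DD^\top P)^{-1}$, and the derivative of $\operatorname{Ric}_\theta$ at $P_\theta$ is $X\mapsto F^\top XF$. By the implicit function theorem, $P,G,M,K,F$ are therefore smooth in $(\theta,\gamma^{-2})$. This includes $\gamma^{-2}=0$, where $\theta$ need only be stabilizable.

### B. Minimax Stochastic Adaptive Control

Let $h_t=(x_0,u_0,\dots,u_{t-1},x_t)$. A *controller* $\pi$ draws $u_t$ from a Borel kernel $\pi_t(\cdot\mid h_t)$ which does not depend on $\theta$. It is *deterministic* if the kernels are point masses.

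The *opponent* knows $\theta$, $\pi$ and $T$. It chooses $v_t$ as a Borel function of $h_t$ and an independent random seed, subject only to $\mathbb E|v_t|^2<\infty$. Thus it sees the whole past, but not the current draw of $u_t$. We denote by $\mathcal F_t$ the $\sigma$-field generated by $h_t$ and the seed.

**Definition 2.1.** The *regret* of $\pi$ is $\operatorname{Reg}_T(\pi,\theta)=\sup_vV_T-TJ(\theta)$. The controller is *self-tuning* on $\Theta$ if $\limsup_T\operatorname{Reg}_T(\pi,\theta)/T\le0$ for all $\theta\in\Theta$.

**Definition 2.2.** For $\Gamma\in\mathbb R^{p\times n}$ and $\Upsilon\in\mathbb R^{p\times m}$, put $\tilde\Gamma=\Gamma+\Upsilon K_0$. The *imitation form* at $\theta_0$ is
$$H(\Gamma,\Upsilon)=\gamma^2\operatorname{Tr}(\tilde\Gamma\Sigma_0\tilde\Gamma^\top)+\frac12\frac{d^2}{ds^2}J(A_0+sD\Gamma,\;B_0+sD\Upsilon)\Big|_{s=0}.$$

The first term is the price of imitating $\theta_0$. The second measures how the value bends in the same direction.

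### C. The Minimax Self-Tuning (MST) Law

Time is divided into blocks $I_k=\{t_k,\dots,t_{k+1}-1\}$ of lengths $\ell_k$, with $t_0=0$. The other design data are:

- a compact set $\Theta$ of $\gamma$-regular plants, and a point $\hat\theta_0\in\Theta$;
- a Euclidean norm $\|\cdot\|_*$ on pairs of matrices;
- a threshold $\beta\in(0,\infty]$;
- if $\beta<\infty$, gains $K^1,\dots,K^q$ and a window length $\tau$.

> **Specification of the MST Law in block $I_k$**
>
> **(i) Control.** Apply $u_t=\bar u_t+e_t$, with fresh independent $e_t\sim\mathcal N(0,\ell_k^{-1/2}I)$. As long as $\sum_{s=t_k}^t|x_s|^2\le\beta\ell_k$, take $\bar u_t=\hat K_kx_t$, where $\hat K_k=K_{\hat\theta_k}$.
>
> **(ii) Search.** From the first violation until the end of the block, take $\bar u_t=K^ix_t$ in windows of length $\tau$, starting with $i=1$. Advance $i$ cyclically after each window whose final state norm exceeds half its initial state norm.
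>
> **(iii) Identification.** With all sums over $I_k$, form $S=\sum x_tx_t^\top$ and
> $$\hat F=\Big(\sum x_{t+1}x_t^\top\Big)S^+,\qquad \bar K=\Big(\sum\bar u_tx_t^\top\Big)S^+,\qquad \hat B=\ell_k^{-1/2}\sum x_{t+1}e_t^\top .$$
> Let $\hat\theta_{k+1}$ be a measurably selected minimizer over $\Theta$ of $\|\Psi_{\bar K}(\theta)-(\hat F,\hat B)\|_*$, where
> $$\Psi_{\bar K}(\theta)=\big(G_\theta(A+B\bar K),\,B\big).$$

Because of the factor $G_\theta$, each candidate plant is fitted together with its own worst case opponent.

### D. Asymptotic Properties of the MST Law

**Theorem 2.2** (*Minimax Self-Tuning Theorem*). Let A1 hold, and in (a)–(d) let $\theta_0$ satisfy A2.

**(a)** *Self-tuning.* If $H(\Gamma,0)>0$ for all $\Gamma\ne0$, there are a ball $\Theta$ centred at $\theta_0$ and an MST Law $\pi$ such that
$$\sup_{\theta\in\Theta}\operatorname{Reg}_T(\pi,\theta)\le C\sqrt T,\qquad T\ge1. \tag{2}$$

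**(b)** *Converse.* If $H(\Gamma,0)<0$ for some $\Gamma$, no controller is self-tuning on any neighbourhood of $\theta_0$.

**(c)** *Necessity of randomization.* If $L_0\ne0$, no deterministic controller is self-tuning on any neighbourhood of $\theta_0$.

**(d)** *Optimality of the rate.* If $A_0\ne0$, then on every neighbourhood $\Theta$ of $\theta_0$ consisting of $\gamma$-regular plants, $\inf_\pi\sup_{\theta\in\Theta}\operatorname{Reg}_T(\pi,\theta)\ge c\sqrt T$ for all large $T$.

**(e)** *Global self-tuning.* For every compact set $\Theta$ of stabilizable plants there are $\gamma_0$ and $C$ such that, for each $\gamma\ge\gamma_0$, some MST Law satisfies (2).

The proof has two layers. The three lemmas of Section III express the regret, the imitation form and the estimation error in common terms. They support the four propositions of Section IV, which together give the theorem.

## III. Properties of the Payoff and the Parameter Estimates

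For a general controller, let $\bar u_t$ be the mean of $\pi_t(\cdot\mid h_t)$ and let $e_t=u_t-\bar u_t$. The deviation of the opponent from its worst case response is
$$d_t=v_t-N^{-1}D^\top P(Ax_t+B\bar u_t).$$
With $\xi_{t+1}=Be_t+w_{t+1}$, equation (1) becomes
$$x_{t+1}=\mu_t+\xi_{t+1},\qquad \mu_t=G(Ax_t+B\bar u_t)+Dd_t. \tag{3}$$

**Lemma 3.1.** Suppose that second moments are finite. For any $P\succeq0$ with $N\succ0$,
$$\begin{aligned}&\mathbb E\big[|x_t|_Q^2+|u_t|_R^2-\gamma^2|v_t|^2+|x_{t+1}|_P^2\,\big|\,\mathcal F_t\big]\\&\quad=|x_t|^2_{\operatorname{Ric}_\theta(P)}+\operatorname{Tr}(PW)+|\bar u_t-Kx_t|_M^2+\mathbb E\big[|e_t|^2_{R+B^\top PB}\,\big|\,\mathcal F_t\big]-|d_t|_N^2 .\end{aligned}\tag{4}$$
In particular, for $P=P_\theta$,
$$V_T-TJ(\theta)=\sum_{t<T}\mathbb E\big(|\bar u_t-Kx_t|_M^2+|e_t|^2_{R+B^\top PB}-|d_t|_N^2\big)-\mathbb E|x_T|_P^2. \tag{5}$$

**Lemma 3.2.** Let $\theta_s=\theta_0+s(\dot A,\dot B)$, $\Pi=\dot A+\dot BK_0$ and $\Phi_s=G_{\theta_s}(A_s+B_sK_0)$. At $s=0$,
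$$\begin{aligned}\dot P&=F^\top\dot PF+\Pi^\top PF+F^\top P\Pi,\\ M\dot K&=-\dot B^\top PF-B^\top G^\top(P\Pi+\dot PF),\\ \dot\Phi&=G(\Pi+\gamma^{-2}DD^\top\dot PF).\end{aligned}\tag{6}$$
If $(\dot A,\dot B)=(D\Gamma,D\Upsilon)$, then
$$H(\Gamma,\Upsilon)=\|D^+\dot\Phi\|^2_{N_0,\Sigma_0}-\|\dot K\|^2_{M_0,\Sigma_0}. \tag{7}$$

Positivity of $H(\cdot,0)$ therefore says that, in the directions open to imitation, the optimal gain is a strict contraction of the observed closed loop.

For a block of the MST Law, define, with sums over $I_k$,
$$X_k=\sum|x_t|^2,\qquad \Delta_k=\sum|d_t|^2,\qquad \Delta_k^N=\sum|d_t|_N^2,\qquad \Xi_k=\sum|\xi_{t+1}|^2 .$$
The block index is suppressed when a single block is considered.

**Lemma 3.3.** Let $Z=\sum\xi_{t+1}x_t^\top$. If $S$ is invertible, then
$$\hat F-G(A+B\bar K)=DU+ZS^{-1} \tag{8}$$
for a matrix $U$ with $\|U\|^2_{N,S}\le\Delta^N$ and $\|U\|^2_{I,S}\le\Delta$. Moreover, for $\ell\ge2$ there is a random variable $Y\ge0$ such that

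(i) $\mathbb EY\le C\sqrt\ell+C\ell^{-1/2}\,\mathbb E(X+\Delta)$;

(ii) $\ell\|\hat B-B\|^2+\ell^{-1}\|Z\|^2\le Y$ and $\Xi\le C\ell+Y$;

(iii) $Y\le c\ell$ implies $S\succeq c\ell I$.

The constants depend only on $W$, $D$, the dimensions, and bounds on $\theta$, $G$ and the gains used.

These lemmas are proved in Appendix A.

## IV. The Principal Asymptotic Results

### A. Attainable Regret

**Proposition 4.1.** Assume $H(\Gamma,0)>0$ for all $\Gamma\neq0$. There is a norm $\|\cdot\|_*$ such that, for all small $\delta>0$, (2) holds for the MST Law with $\beta=\infty$, $\Theta$ the closed ball of radius $\delta^2$ about $\theta_0$, $\ell_0=\lceil\delta^{-4}\rceil$ and $\ell_{k+1}=\lceil(1+\delta)\ell_k\rceil$.

**Proposition 4.2.** Let $\Theta$ be a compact set of stabilizable plants. There are $\beta,\ell_0,\tau,K^1,\dots,K^q$ and $\gamma_0$ such that (2) holds, uniformly in $\gamma\ge\gamma_0$, for the MST Law with $\ell_k=2^k\ell_0$ and the Frobenius norm.

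These give parts (a) and (e) of Theorem 2.2. The proofs are in Appendix B.

### B. Unavoidable Regret

**Proposition 4.3.** Let $H(\Gamma,\Upsilon)<0$ and $\theta_\pm=\theta_0\pm s(D\Gamma,D\Upsilon)$, with $s>0$ small enough. For every deterministic controller, and for every controller if $\Upsilon=0$,
$$\liminf_{T\to\infty}\frac{\operatorname{Reg}_T(\pi,\theta_+)+\operatorname{Reg}_T(\pi,\theta_-)}{2T}\ge\frac{s^2}{2}\,|H(\Gamma,\Upsilon)| .$$

Part (b) is the case $\Upsilon=0$. For part (c), choose $\Upsilon$ with $\Upsilon^\top L_0\ne0$, and put $\Gamma=-\Upsilon K_0$. Then $\Pi=0$, so (6) gives $\dot P=0$, $\dot\Phi=0$ and $\dot K=-\gamma^2M_0^{-1}\Upsilon^\top L_0\ne0$. Hence $H(\Gamma,\Upsilon)<0$ by (7).

**Proposition 4.4.** If $A_0\ne0$, there are plants $\theta_T=\theta_0+O(T^{-1/4})$ such that, for all large $T$ and every controller,
$$\max\{\operatorname{Reg}_T(\pi,\theta_0),\operatorname{Reg}_T(\pi,\theta_T)\}\ge c\sqrt T .$$

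This gives part (d). Both propositions are proved in Appendix C.

## V. Examples

*Scalar plants.* Let $n=m=p=1$, $D=1$ and $b=B^2/R-\gamma^{-2}$. The Riccati equation reads $A^2=1-bQ+bP-Q/P$. Its right side is concave in $P$, and increasing at the stabilizing solution. Thus $P$ is a convex increasing function of $A^2$, and $J$ is convex in $A$. Part (a) consequently applies to every $\gamma$-regular scalar plant. By part (c), randomization is indispensable when $A_0\ne0$.

*Failure of self-tuning.* Let $D=Q=I_2$, $R=1$, and
$$A_0=\operatorname{diag}(\tfrac12,0),\qquad B_0=\begin{pmatrix}0\\1\end{pmatrix},\qquad W=\operatorname{diag}(1,\omega),\qquad \Gamma=\begin{pmatrix}0&1\\0&0\end{pmatrix}.$$
This plant is $\gamma$-regular for $\gamma>2$. Here $K_0=0$, $P_0=\operatorname{diag}(p_1,1)$ and $F_0=\operatorname{diag}(f,0)$, where $0<f<1$ and $p_1,f$ do not depend on $\omega$. Equation (6) gives $\dot P=p_1f(\Gamma+\Gamma^\top)$, and (7) gives
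$$H(\Gamma,0)=\frac{\omega\gamma^4}{\gamma^2-p_1}-\frac{p_1^2f^4(\gamma^2-1)}{(1-f^2)(2\gamma^2-1)} .$$
For each $\gamma>2$ this is negative when $\omega$ is small. The control can reach the first state only through the second, and the opponent cheaply conceals the sign of that coupling.

*The restriction on $\gamma$ in part (e).* Take the scalar plants $(\pm a,1)$ with $D=1$, in the spirit of [14]. Both are $\gamma$-regular if $\gamma^2>Q+Ra^2$. Let the opponent play $v_0=s$ and zero afterwards. The law of $(x_1,u_1)$ is the same for both plants, so for $T\ge3$ the mean of the two payoffs is at least $Q(1+a^2)\mathbb Ex_1^2-\gamma^2s^2$. Letting $s\to\infty$ shows that every controller has infinite regret on one of the plants when $\gamma^2<Q(1+a^2)$.

## VI. Conclusion

Apart from a degenerate case, local self-tuning against a hidden and informed opponent is decided by the sign of an explicit quadratic form. When that form is positive definite, private diminishing excitation attains the optimal regret order $\sqrt T$. The same law is globally self-tuning at large attenuation levels.

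Questions that remain include (i) the case where $H(\cdot,0)$ is singular and positive semidefinite, (ii) the least admissible $\gamma_0$ for a given model set, and (iii) output feedback.

## Appendix A: Preparatory Lemmas

**Proof of Lemma 3.1.** Given $\mathcal F_t$, the variables $e_t$ and $w_{t+1}$ are centred and independent, which accounts for their terms in (4). With $y=Ax_t+B\bar u_t$, completion of squares gives
$$|y+Dv_t|_P^2-\gamma^2|v_t|^2=|y|^2_{PG}-|d_t|_N^2,$$
$$|x_t|_Q^2+|\bar u_t|_R^2+|y|_{PG}^2=|x_t|^2_{\operatorname{Ric}_\theta(P)}+|\bar u_t-Kx_t|_M^2 .$$
This proves (4), and summation gives (5). ∎

**Proof of Lemma 3.2.** We have
$$P=Q+K^\top RK+(A+BK)^\top PG(A+BK),\qquad RK+B^\top PG(A+BK)=0 .$$
Differentiate these relations and $\Phi_s$, using $\dot G=\gamma^{-2}GDD^\top\dot PG$ and $\frac{d}{ds}(PG)=G^\top\dot PG$. The terms in $\dot K$ cancel from the first relation by the second. This gives (6).

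For (7), apply (4) to the plant $\theta_s$ with $u=K_0x$ and $v=(L_0-s\tilde\Gamma)x$. The closed loop matrix is $F_0$ for every $s$, and $Dd=(F_0-\Phi_s)x$. Averaging over the stationary law $\mathcal N(0,\Sigma_0)$ gives
$$\begin{aligned}&\operatorname{Tr}\big((Q+K_0^\top RK_0)\Sigma_0\big)-\gamma^2\|L_0-s\tilde\Gamma\|^2_{I,\Sigma_0}\\&\qquad=J(\theta_s)+\|K_{\theta_s}-K_0\|^2_{M_{\theta_s},\Sigma_0}-\|D^+(\Phi_s-F_0)\|^2_{N_{\theta_s},\Sigma_0}.\end{aligned}$$
Comparing the coefficients of $s^2$ yields (7). ∎

**Proof of Lemma 3.3.** By (3), equation (8) holds with $U=(\sum d_tx_t^\top)S^{-1}$. The sequence $(Ux_t)$ is the least squares projection of $(d_t)$, so $\sum(Ux_t)(Ux_t)^\top\preceq\sum d_td_t^\top$. This gives both bounds on $U$.

Let $\sum'$ omit the last index of the block. Put
$$Z_1=\sum{}'\,\xi_{t+1}\mu_t^\top,\qquad Z_2=\sum{}'\big(\xi_{t+1}\xi_{t+1}^\top-\mathbb E\xi_{t+1}\xi_{t+1}^\top\big),$$
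$$Y=\ell\|\hat B-B\|^2+\ell^{-1}\big(\|Z\|^2+\|Z_1\|^2\big)+\|Z_2\|+|\Xi-\mathbb E\Xi| .$$
Then (ii) is immediate. Next,
$$\hat B-B=\ell^{-1/2}\sum\big[(\mu_t+w_{t+1})e_t^\top+B(e_te_t^\top-\ell^{-1/2}I)\big].$$
The summands are martingale differences with conditional second moments at most $C\ell^{-1/2}(1+|\mu_t|^2)$, and $|\mu_t|^2\le C(|x_t|^2+|d_t|^2)$. Orthogonality of martingale differences likewise gives $\mathbb E(\|Z\|^2+\|Z_1\|^2)\le C\,\mathbb E(X+\Delta)$. The last two terms of $Y$ have expectation at most $C\sqrt\ell$. This proves (i).

Finally,
$$S\succeq\sum{}'\,x_{t+1}x_{t+1}^\top\succeq(\ell-1)W-\big(\|Z_2\|+2\|Z_1\|\big)I,$$
which gives (iii) for small $c$. ∎

**Lemma A.1.** Let the search rule run from time $\sigma$ on a system $x_{t+1}=\mathsf Ax_t+\mathsf B\bar u_t+\zeta_t$. If $\|(\mathsf A+\mathsf BK^i)^\tau\|\le\frac14$ for some $i$, then
$$|x_t|\le C\lambda^{t-\sigma}|x_\sigma|+C\sum_{s=\sigma}^{t-1}\lambda^{t-s}|\zeta_s|. \tag{9}$$
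The constants depend only on $q$, $\tau$ and bounds on the matrices.

*Proof.* Let $y_j$ be the state norm at the start of window $j$, and let $z_j$ be the sum of $|\zeta_s|$ over that window. For some $b\ge1$, the norm is at most $b(y_j+z_j)$ throughout the window, including its end. If $K^i$ is in use, then also $y_{j+1}\le y_j/4+bz_j$.

Call window $j$ a failure if $y_{j+1}>y_j/2$. A failure of $K^i$ forces $y_j/4<bz_j$, and hence $y_{j+1}\le2bz_j$.

Fix $j$. Let $j_0-1$ be the last failure of $K^i$ before window $j$, with $j_0=0$ if there is none. At most $q-1$ of the windows $j_0,\dots,j-1$ fail. A failure satisfies $y_{l+1}\le2b(y_l/2+z_l)$, and every other window satisfies $y_{l+1}\le y_l/2$. Therefore
$$y_j\le(2b)^q\Big(2^{j_0-j}y_{j_0}+\sum_{l=j_0}^{j-1}2^{l+1-j}z_l\Big).$$
Here either $j_0=0$ or $y_{j_0}\le2bz_{j_0-1}$, and (9) follows with $\lambda=2^{-1/\tau}$. ∎

## Appendix B: Proofs of the Upper Bounds

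Fix $\theta\in\Theta$, $T$ and an opponent, and let $I_j$ contain $T-1$. Inputs from time $T$ onward do not affect $V_T$, so we may assume $d_t=0$ for $t\ge T$. With sums over $k\le j$, define
$$\mathcal R=\sum_k\mathbb E\sum_{t\in I_k}|\bar u_t-Kx_t|_M^2,\qquad \mathcal D=\sum_k\mathbb E\Delta_k,\qquad \mathcal D_N=\sum_k\mathbb E\Delta_k^N,$$
$$\mathcal X=\sum_k\mathbb E|x_{t_k}|^2,\qquad \mathcal Y=\sum_k\mathbb EY_k,\qquad \mathcal S=\sum_k\sqrt{\ell_k}.$$
All are finite, because $|\bar u_t|\le C|x_t|$. The blocks grow geometrically, so $\mathcal S=O(\sqrt T)$. By (5),
$$V_T-TJ(\theta)\le\mathcal R-\mathcal D_N+C\mathcal S. \tag{10}$$
In both proofs we shall obtain
$$\mathbb EX_k\le C\big(\ell_k+\mathbb E|x_{t_k}|^2+\mathbb E\Delta_k\big). \tag{11}$$
By Lemma 3.3(i), this implies
$$\mathcal Y\le C\mathcal S+C\ell_0^{-1/2}(\mathcal X+\mathcal D). \tag{12}$$

### Proof of Proposition 4.1

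*(i) Choice of the norm.* For $\kappa>0$ put
$$\|(F_1,B_1)\|_*^2=\|D^+F_1\|^2_{N_0,\Sigma_0}+\kappa\|(I-DD^+)F_1\|^2+\kappa\|B_1\|^2 .$$
Let $\Psi'$ and $K'$ be the derivatives at $\theta_0$ of $\Psi_{K_0}$ and of $\theta\mapsto K_\theta$. We have $(I-DD^+)G_\theta=I-DD^+$. Hence the terms multiplied by $\kappa$ vanish at $\Psi'h$ exactly when $h=(D\Gamma,0)$ for some $\Gamma$.

On this subspace, (7) shows that the form $\|\Psi'h\|_*^2-\|K'h\|^2_{M_0,\Sigma_0}$ equals $H(\Gamma,0)$, and so is positive definite. By compactness of the unit sphere, the form is positive definite on the whole space once $\kappa$ is large. Fix such a $\kappa$. Then $\Psi'$ is injective, and for some $\rho<1$,
$$\|K'h\|^2_{M_0,\Sigma_0}\le\rho\,\|\Psi'h\|_*^2. \tag{13}$$
Constants below are independent of small $\delta$ unless marked $C_\delta$. Put $a_k=\|\hat K_k-K_\theta\|^2_{M_0,\Sigma_0}$, so that $a_k\le C\delta^4$.

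*(ii) The state covariance.* In block $k$ we have $x_{t+1}=\tilde Fx_t+Dd_t+\xi_{t+1}$. The matrix $\tilde F=G_\theta(A+B\hat K_k)$ is $\mathcal F_{t_k}$-measurable and equals $F_0+O(\delta^2)$. Hence $\|\tilde F^i\|\le C\lambda^i$. This gives (11), and also
$$\mathbb E|x_{t_{k+1}}|^2\le\tfrac12\mathbb E|x_{t_k}|^2+C\,\mathbb E\Delta_k+C .$$
Summing, and using (12), we obtain
$$\mathcal X\le C(\mathcal D+\mathcal S),\qquad \mathcal Y\le C\mathcal S+C\delta^2\mathcal D. \tag{14}$$

Write $x_t=x_t^\circ+x_t^d$, where $x^\circ$ starts from zero at $t_k$ and is driven by $\xi$ alone. Then $\sum|x_t^d|^2\le C(|x_{t_k}|^2+\Delta)$.

Given $\mathcal F_{t_k}$, the process $x^\circ$ is Gaussian with geometrically decaying covariances. Its matrix $S^\circ=\sum x_t^\circ x_t^{\circ\top}$ has conditional mean $\ell\Sigma_0+O(1+\delta^2\ell+\sqrt\ell)$. By the Gaussian fourth moment formula, the norm $Z^\circ$ of its deviation from this mean satisfies $\mathbb EZ^\circ\le C\sqrt\ell$.

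Put $\Omega=|x_{t_k}|^2+\Delta+Z^\circ$. Since $\|S-S^\circ\|\le\delta\operatorname{Tr}S^\circ+2\delta^{-1}\sum|x_t^d|^2$, we have
$$\|S-\ell\Sigma_0\|\le C\delta\ell+C\delta^{-1}\Omega. \tag{15}$$
Together with $a_k\le C\delta^4$ and $M=M_0+O(\delta^2)$, this gives
$$\sum_{t\in I_k}|\bar u_t-Kx_t|_M^2\le(1+C\delta)\ell_ka_k+C\delta\,\Omega_k. \tag{16}$$

*(iii) The next estimate.* Suppose first that $\Omega\le\delta^2\ell$. Then (15) gives $S\succeq(1-C\delta)\ell\Sigma_0$, and $\bar K=\hat K_k$. Write $\Psi=\Psi_{\hat K_k}$ and $\nu=(\hat F,\hat B)-\Psi(\theta)$. By (8), Lemma 3.3(ii) and $N=N_0+O(\delta^2)$,
$$\ell\|\nu\|_*^2\le(1+\delta)\ell\|U\|^2_{N_0,\Sigma_0}+C\delta^{-1}Y\le(1+C\delta)\Delta^N+C\delta^{-1}Y .$$

Let $h=\hat\theta_{k+1}-\theta$, and let $g$ be the derivative of $\Psi$ at $\hat\theta_{k+1}$ applied to $h$. As $\Theta$ is convex, first order optimality of $\hat\theta_{k+1}$ gives
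$$\langle\Psi(\hat\theta_{k+1})-\Psi(\theta),\,g\rangle_*\le\langle\nu,g\rangle_* .$$
Both $g$ and $\Psi(\hat\theta_{k+1})-\Psi(\theta)$ equal $\Psi'h+O(\delta^2\|h\|)$. Since $\Psi'$ is injective, it follows that $\|\Psi'h\|_*\le(1+C\delta)\|\nu\|_*$. Also $\hat K_{k+1}-K_\theta=K'h+O(\delta^2\|h\|)$. Hence (13) gives $a_{k+1}\le(\rho+C\delta)\|\nu\|_*^2$.

If instead $\Omega>\delta^2\ell$, then $\ell a_{k+1}\le C\delta^4\ell\le C\delta^2\Omega$. Since $\ell_{k+1}\le(1+2\delta)\ell_k$, in both cases
$$\ell_{k+1}a_{k+1}\le(\rho+C\delta)\Delta_k^N+C\delta^{-1}Y_k+C\delta\,\Omega_k. \tag{17}$$

*(iv) Summation.* By (14), $\sum_k\mathbb E\Omega_k\le C(\mathcal D+\mathcal S)$. Also $\mathcal D\le C\mathcal D_N$. Combining (14), (16) and (17) gives
$$\mathcal R\le(\rho+C\delta)\mathcal D_N+C_\delta\mathcal S .$$
For small $\delta$ we have $\rho+C\delta\le1$, and (10) yields (2). ∎

### Proof of Proposition 4.2

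*(i) Uniform estimates.* All constants here are independent of large $\gamma$. Compactness of $\Theta$ and smoothness at $\gamma^{-2}=0$ give the following facts for large $\gamma$.

- Every plant in $\Theta$ is $\gamma$-regular, and $N\succeq\frac12\gamma^2I$.
- The maps $P_\theta,M_\theta,K_\theta$ are uniformly bounded and Lipschitz on $\Theta$.
- The map $G_\theta-I$ has supremum and Lipschitz constant at most $C\gamma^{-2}$ on $\Theta$.
- For some $r_0>0$, $\|(G_\theta(A+BK_1))^i\|\le C\lambda^i$ whenever $\|K_1-K_\theta\|\le r_0$.

Cover $\Theta$ by finitely many neighbourhoods, on each of which one gain makes a fixed power of the closed loop matrix smaller than $\frac18$ in norm. Take these gains as $K^1,\dots,K^q$, and let $\tau$ be a common multiple of the powers. For large $\gamma$, Lemma A.1 applies to (3) with $(\mathsf A,\mathsf B)=(GA,GB)$ and $\zeta_t=Dd_t+\xi_{t+1}$.

*(ii) One block.* Put $a_k=\|\hat K_k-K_\theta\|^2$ and $\Omega=|x_{t_k}|^2+\Delta+Y$. Call the block *tuned* if $a_k\le r_0^2$.

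In a tuned block, an estimate of the form (9) holds both before and during the search. Composing the two shows that (9) holds on the entire block, with $\sigma=t_k$ and constants independent of $\beta$. Lemma 3.3(ii) then gives $X\le C_1(\ell+\Omega)$. Fix $\beta=2C_1$. A search can then occur in a tuned block only if $\Omega>\ell$.

In any block, the state energy before the search is at most $\beta\ell$. The state at which the search starts is either $x_{t_k}$, or one step from a state of squared norm at most $\beta\ell$. If there is no search, the latter is true of $x_{t_{k+1}}$. Lemma A.1 therefore gives
$$X+|x_{t_{k+1}}|^2\le C\big(\ell+|x_{t_k}|^2+\Delta+\Xi\big)\le C(\ell+\Omega). \tag{18}$$
In particular, (11) holds.

Without a search, $\sum|\bar u_t-Kx_t|^2\le\beta\ell a_k$. With a search, this sum is at most $C(\ell+\Omega)$, and either $a_k>r_0^2$ or $\Omega>\ell$. Thus in all cases
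$$\sum_{t\in I_k}|\bar u_t-Kx_t|_M^2\le C(\ell_ka_k+\Omega_k). \tag{19}$$

We also have
$$\mathbb E|x_{t_{k+1}}|^2\le C\lambda^{2\ell_k}\mathbb E|x_{t_k}|^2+C\,\mathbb E(\ell_ka_k+\Delta_k+Y_k)+C. \tag{20}$$
For a tuned block this follows from (9). For an untuned block we have $\ell\le\ell a_k/r_0^2$. If the search starts at $t_k$, we use (9) again. Otherwise $|x_{t_k}|^2\le\beta\ell$, and we use (18).

*(iii) The next estimate.* Let $\Lambda\ge1$, and consider the event
$$Y\le c\ell,\qquad \Delta\le\ell,\qquad |x_{t_k}|^2\le\Lambda\ell .$$
On this event, $S\succeq c\ell I$ by Lemma 3.3(iii), and $X\le C\Lambda\ell$ by (18). Since $\bar KS\bar K^\top\preceq\sum\bar u_t\bar u_t^\top$, we obtain $\|\bar K\|^2\le C\Lambda$.

The linear map $\theta\mapsto(A+B\bar K,B)$ has an inverse of norm at most $C\sqrt\Lambda$. It differs from $\Psi_{\bar K}$ by a map with Lipschitz constant at most $C\sqrt\Lambda\,\gamma^{-2}$ on $\Theta$. For $\gamma^2\ge C\Lambda$, the minimizing property of $\hat\theta_{k+1}$ therefore gives
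$$\|\hat\theta_{k+1}-\theta\|\le C\sqrt\Lambda\,\|\Psi_{\bar K}(\hat\theta_{k+1})-\Psi_{\bar K}(\theta)\|\le2C\sqrt\Lambda\,\|(\hat F,\hat B)-\Psi_{\bar K}(\theta)\| .$$
By Lemma 3.3, $\ell a_{k+1}\le C\Lambda(\Delta+Y)$ on this event. Off the event, $a_{k+1}\le C$ and $\ell\le C(\Delta+Y)+|x_{t_k}|^2/\Lambda$. Hence
$$\ell_{k+1}a_{k+1}\le C\Lambda(\Delta_k+Y_k)+C\Lambda^{-1}|x_{t_k}|^2. \tag{21}$$

*(iv) Summation.* Let $\mathcal A=\sum_{k\le j}\ell_k\mathbb Ea_k$. By (20) and (21),
$$\mathcal X\le C\lambda^{2\ell_0}\mathcal X+C(\mathcal A+\mathcal D+\mathcal Y+\mathcal S),\qquad \mathcal A\le C\ell_0+C\Lambda(\mathcal D+\mathcal Y)+C\Lambda^{-1}\mathcal X .$$
Substitute the second inequality and (12) into the first. The coefficient of $\mathcal X$ on the right is at most $C(\lambda^{2\ell_0}+\Lambda^{-1}+\Lambda\ell_0^{-1/2})$. It is less than $\frac12$ if we choose first $\Lambda$ and then $\ell_0$ large.

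With these choices fixed, $\mathcal A+\mathcal X+\mathcal Y\le C(\mathcal D+\mathcal S)$. By (19) and (10),
$$V_T-TJ(\theta)\le\big(C-\tfrac12\gamma^2\big)\mathcal D+C\mathcal S .$$
This gives (2) for all large $\gamma$. ∎

## Appendix C: Proofs of the Lower Bounds

Suppose that $\mathbb E|u_t|^2=\infty$ for some $t<T$ against one of the opponents below. Switching that opponent off from the first such time gives $\operatorname{Reg}_T=\infty$. We may therefore assume that all second moments are finite.

**Lemma C.1.** For every $\eta>0$ there are an integer $\tau_0$ and a neighbourhood of $\theta_0$ with the following property. For any plant in this neighbourhood and any controller, the opponent can secure an expected payoff of at least $\mathbb E|x_{T'}|^2_{P_0}-\eta\,\mathbb E|x_{T'}|^2$ over the stages from $T'=T-\tau_0$ to $T-1$.

*Proof.* At time $t$, the opponent plays $d_t=0$ relative to $P_\theta^{(T-t-1)}$. By (4), this secures $\mathbb E|x_{T'}|^2$ weighted by $P_\theta^{(\tau_0)}$. Choose $\tau_0$ by Theorem 2.1 at $\theta_0$, and use the continuity of $P_\theta^{(\tau_0)}$ in $\theta$. ∎

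Next let $\theta$ be near $\theta_0$, let the opponent play $d_t=0$ for $t<T'$, and put
$$\alpha_\theta=\sum_{t<T'}\mathbb E|u_t-K_\theta x_t|^2=\sum_{t<T'}\mathbb E\big(|\bar u_t-K_\theta x_t|^2+|e_t|^2\big).$$
By (5),
$$V_{T'}+\mathbb E|x_{T'}|^2_{P_\theta}\ge T'J(\theta)+c\,\alpha_\theta. \tag{22}$$
Also $x_{t+1}=Fx_t+GB(\bar u_t-Kx_t)+Be_t+w_{t+1}$. Write $x=x^\circ+x^u$, where $x^\circ$ is driven by $w$ alone. Then
$$\mathbb Ex_t^\circ x_t^{\circ\top}\preceq\Sigma_\theta,\qquad \sum_{t\le T'}\mathbb E|x_t^u|^2\le C\alpha_\theta,\qquad \mathbb E|x_{T'}|^2\le C(1+\alpha_\theta). \tag{23}$$

### Proof of Proposition 4.3

Let $v^0$ be the strategy with $d\equiv0$ for $\theta_0$, let $V^0_{T'}$ be its payoff in that plant, and let $\alpha=\alpha_{\theta_0}$. In the plant $\theta_\pm$, the opponent plays
$$v_t^\pm=v_t^0\mp s(\Gamma x_t+\Upsilon u_t),\qquad t<T'.$$
This is a function of $h_t$, because either $\Upsilon=0$ or the controller is deterministic. In both plants, the history up to $T'$ has the same law as in $\theta_0$ under $v^0$. The mean of the two payoffs up to $T'$ is therefore
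$$V^0_{T'}-\gamma^2s^2\sum_{t<T'}\mathbb E|\Gamma x_t+\Upsilon u_t|^2 .$$

We have $\Gamma x_t+\Upsilon u_t=\tilde\Gamma x_t^\circ+\tilde\Gamma x_t^u+\Upsilon(u_t-K_0x_t)$. By (23), for any $\eta_1>0$,
$$\sum_{t<T'}\mathbb E|\Gamma x_t+\Upsilon u_t|^2\le(1+\eta_1)T'\operatorname{Tr}(\tilde\Gamma\Sigma_0\tilde\Gamma^\top)+C_{\eta_1}\alpha .$$
Complete both strategies by Lemma C.1. By (22) and (23), the mean of the two total payoffs is at least
$$T'\big[J(\theta_0)-(1+\eta_1)\gamma^2s^2\operatorname{Tr}(\tilde\Gamma\Sigma_0\tilde\Gamma^\top)\big]+\big(c-C\eta-C_{\eta_1}s^2\big)\alpha-C\eta .$$
The coefficient of $\alpha$ is nonnegative if $\eta$ and then $s$ are small, whatever the controller.

Subtract $T(J(\theta_+)+J(\theta_-))/2$ and expand $J$ to second order. The lower limit in the proposition is then at least
$$s^2\big[-H(\Gamma,\Upsilon)-\eta_1\gamma^2\operatorname{Tr}(\tilde\Gamma\Sigma_0\tilde\Gamma^\top)-o(1)\big],$$
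where $o(1)\to0$ as $s\to0$. Choosing $\eta_1$ small at the outset completes the proof. ∎

### Proof of Proposition 4.4

*(i) Two plants.* If $F_0=0$, then $K_0=-R^{-1}B_0^\top P_0F_0=0$, and so $A_0=0$. Hence $F_0\ne0$, and we can choose $\dot B$ with $\dot B^\top P_0F_0\ne0$. Put
$$\theta_T=\theta_0+s(-\dot BK_0,\dot B),\qquad s^2=\varepsilon/\sqrt T .$$
Here $\Pi=0$, so (6) gives $\dot P=0$ and $\dot K\ne0$. Consequently, for large $T$,
$$G_{\theta_T}=G_0+O(s^2),\qquad \|K_{\theta_T}-K_0\|\ge cs .$$

In each plant let the opponent play $d_t=0$ before $T'$, and then follow Lemma C.1 with $\eta$ small and fixed. By (22) and (23), $\operatorname{Reg}_T(\pi,\theta)\ge c\,\alpha_\theta-C$ for both plants. It suffices to show that $\alpha_{\theta_0}+\alpha_{\theta_T}\ge c\sqrt T$, and we may assume $\alpha_{\theta_0}\le\sqrt T$.

*(ii) The two laws are close.* Let $\mathbb P_0$ and $\mathbb P_1$ be the laws of $h_{T'}$ in the two plants. Given $(h_t,u_t)$, the next state is Gaussian with covariance $W$ under both. By (3), the means differ in norm by at most
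$$Cs^2|x_t|+Cs\big(|\bar u_t-K_0x_t|+|e_t|\big).$$
The control kernels coincide. The chain rule for relative entropy and (23) give
$$\operatorname{KL}(\mathbb P_0\Vert\mathbb P_1)\le Cs^4T+Cs^2\alpha_{\theta_0}\le C(\varepsilon^2+\varepsilon).$$
Fix $\varepsilon$ so small that, by Pinsker's inequality, the total variation distance is at most $\frac14$.

*(iii) The control cannot follow both gains.* By Markov's inequality, each of the events
$$\sum_{t<T'}|u_t-K_0x_t|^2\le8\alpha_{\theta_0},\qquad \sum_{t<T'}|u_t-K_{\theta_T}x_t|^2\le8\alpha_{\theta_T}$$
has probability at least $\frac78$ under its own plant. Under $\mathbb P_0$ they hold together with probability at least $\frac12$.

There is a unit vector $b$ with $|(K_{\theta_T}-K_0)x|\ge cs|b^\top x|$ for all $x$. Since $W\succ0$, the variable $|b^\top x_{t+1}|$ exceeds a fixed positive constant with conditional probability at least $\frac12$. By Azuma's inequality, for large $T$,
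$$\sum_{t<T'}|(K_{\theta_T}-K_0)x_t|^2\ge cs^2T$$
with $\mathbb P_0$-probability at least $\frac34$. The three events therefore intersect, and the triangle inequality gives
$$16(\alpha_{\theta_0}+\alpha_{\theta_T})\ge cs^2T=c\varepsilon\sqrt T .\qquad ∎$$
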